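\documentclass{amsart}

\usepackage{amsfonts}
\usepackage{amssymb}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{conjecture}[subsection]{Conjecture}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\LL}{\mathsf{L}}
\newcommand{\UU}{\mathsf{U}}

\begin{document}

\title{Progression-free sets in $\Z_4^n$ beyond $3^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that there is a set $A \subset \Z_4^n$ with no three distinct elements in arithmetic progression and $|A|=\Omega(3.014^n)$, disproving a conjecture of Elsholtz and Pach. We also show that the constant $3.6107\dots$ in the upper bound of Croot, Lev and Pach is the exact growth rate of a linear relaxation of the problem.
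\end{abstract}

\maketitle

\section{Introduction}

Call a subset of an abelian group $G$ \emph{progression-free} if it has no three distinct elements in arithmetic progression; equivalently, if $u+w=2v$ with $u,v,w$ in the set forces $u=w$. We write $r_3(G)$ for the size of the largest such set.

Roth's method \cite{Rot}, adapted to groups of odd order by Meshulam \cite{Mes}, was used by Lev \cite{Lev} to show that $r_3(\Z_4^n)=O(4^n/n)$. Sanders \cite{San} improved this to $o(4^n/n)$, and ended his paper by discussing how much smaller the truth might be. Croot, Lev and Pach \cite{CLP} found that it is exponentially smaller, by an argument which led to the cap set theorem of Ellenberg and Gijswijt \cite{EG}. To state their result let $h$ be the binary entropy function and put
\begin{equation}\label{eqn.kappa}
\kappa:=\max_{0 \leq \theta \leq 1/2}{2^{h(\theta)+h(2\theta)}}=3.6107\dots.
\end{equation}
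\begin{theorem}[Croot-Lev-Pach]\label{thm.clp}
Suppose that $n \geq 1$. Then $r_3(\Z_4^n) \leq \kappa^n$.
\end{theorem}
Products of progression-free sets are progression-free, so the limit
\begin{equation*}
\lambda:=\lim_{n \rightarrow \infty}{r_3(\Z_4^n)^{1/n}}
\end{equation*}
exists, and the main question left is its value. An example in \cite{San} gives $\lambda \geq 16^{1/3}$. The same paper reports an observation of Elsholtz, later published in \cite{EP}, that the construction of Koml{\'o}s for Moser's cube problem does better: one takes the words in $\{0,1,2\}^n$ with exactly $\lfloor n/3\rfloor$ ones.
\begin{theorem}[Elsholtz-Pach]\label{thm.ep}
Suppose that $n \geq 1$. Then $r_3(\Z_4^n)=\Omega(3^n/\sqrt{n})$.
\end{theorem}
As far as we know the base $3$ has not been improved since. In particular, the recent constructions for general moduli in \cite{EPS,EHPS,ER} give less than this in $\Z_4^n$.

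There was good reason to think it could not be improved. Elsholtz and Pach showed that a progression-free set has at most $3^n$ elements if each of its non-empty intersections with the cosets of $2\Z_4^n$ is a coset of a subgroup. They also determined $r_3(\Z_4^n)$ for $n \leq 5$, finding that sets of this kind dominate there, and were led to the following \cite[\S3]{EP}.
\begin{conjecture}[Elsholtz-Pach]\label{conj.ep}
We have $\lambda=3$.
\end{conjecture}
Our main result is that this is false.
\begin{theorem}\label{thm.main}
Suppose that $n \geq 1$. Then $r_3(\Z_4^n)=\Omega(3.014^n)$.
\end{theorem}
The proof is explicit and can be checked by hand. A reader who only wants a counterexample to Conjecture \ref{conj.ep} needs Lemma \ref{lem.fam}, Proposition \ref{prop.lift} and the table in \S\ref{sec.out}.

With $3$ excluded, the remaining natural candidate for $\lambda$ is $\kappa$. We are not able to decide whether $\lambda=\kappa$, but we can show that the method behind Theorem \ref{thm.clp} loses nothing at the exponential scale. That method uses only certain trilinear identities satisfied by the point masses of a progression-free set. We call an arbitrary solution of these identities a \emph{linear family} (the definition is in \S\ref{sec.families}), and write $\ell(n)$ for the largest size of one, so that $r_3(\Z_4^n) \leq \ell(n)$.
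\begin{theorem}\label{thm.linear}
Suppose that $n \geq 1$. Then
\begin{equation*}
\kappa^n\exp(-O(\sqrt{n})) \leq \ell(n) \leq 2(n+1)\kappa^n.
\end{equation*}
\end{theorem}
The upper bound here is the argument of \cite{CLP}; what is new is the lower bound. It plays the part for $\Z_4^n$ that the theorem of Kleinberg, Sawin and Speyer \cite{KSS} on tri-coloured sum-free sets plays for cap sets. Their theorem does not do this job directly, because doubling is not injective on $\Z_4^n$ and so a progression-free set need not give a tri-coloured sum-free set of the same size.

We proceed as follows. In \S\ref{sec.cube} we record two facts about the Hamming cube, and in \S\ref{sec.families} we reduce Theorem \ref{thm.main} to a statement in twelve dimensions. The idea of the construction is explained in \S\ref{sec.out} and carried out in \S\S\ref{sec.layer}--\ref{sec.proof}. Theorem \ref{thm.linear} is proved in \S\S\ref{sec.match}--\ref{sec.linear}, which are independent of that construction, and \S\ref{sec.end} has some remarks on what remains.

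\section{The Hamming cube}\label{sec.cube}

We regard elements of $\F_2^m$ as words of length $m$. The \emph{weight} $|x|$ is the number of ones in $x$, the words of a given weight form a \emph{layer}, and $e_1,\dots,e_m$ is the standard basis. Write $V(M,r):=\sum_{0 \leq s \leq r}{\binom{M}{s}}$, and for integers $M,d \geq 0$ put
\begin{equation*}
K(M,d):=\begin{cases}
2^M & \textrm{if } M \leq d,\\
V(M,d/2) & \textrm{if } M>d \textrm{ and $d$ is even},\\
2V(M-1,(d-1)/2) & \textrm{if } M>d \textrm{ and $d$ is odd}.
\end{cases}
\end{equation*}
\begin{lemma}\label{lem.ball}
Suppose that $M,d \geq 0$. Then there is a set $D \subset \F_2^M$ of size $K(M,d)$ such that $|z+z'| \leq d$ for all $z,z' \in D$. Moreover $K(M,d)=2^{\min\{M,d\}}$ whenever $M \leq d+1$.
\end{lemma}
\begin{proof}
In the three cases take, respectively, the whole cube, the words of weight at most $d/2$, and the words whose first $M-1$ letters include at most $(d-1)/2$ ones. The last assertion follows from $V(2r+1,r)=2^{2r}$.
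\end{proof}
Kleitman \cite{Kle} proved that these sets are as large as possible, although we shall not need this. What matters for us is that $K(M,d)>2^d$ when $d \geq 2$ and $M \geq d+2$, whereas a \emph{subspace} all of whose elements have weight at most $d$ has size at most $2^d$.

The second tool is the bracketing of Greene and Kleitman \cite{GK}. Read $x \in \F_2^m$ from left to right and match each $1$ with the nearest so far unmatched $0$ to its left, if there is one. This gives a collection of disjoint \emph{pairs} $(s,t)$ with $s<t$, $x_s=0$ and $x_t=1$. For $0 \leq p \leq m/2$ put
\begin{equation*}
b_p:=\binom{m}{p}-\binom{m}{p-1}.
\end{equation*}
\begin{lemma}\label{lem.bracket}
Suppose that $0 \leq k \leq m$. Then the number of words of weight $k$ with exactly $p$ pairs is $b_p$ if $p \leq k \leq m-p$, and $0$ otherwise.
\end{lemma}
\begin{proof}
The unmatched letters of a word read $1\cdots10\cdots0$, and no unmatched position lies between the two positions of a pair. Replacing the unmatched letters by any other string of the form $1\cdots10\cdots0$ therefore leaves the pairs unchanged. It follows that the words with $p$ pairs fall into classes, each having one member of every weight from $p$ to $m-p$. If there are $c_p$ such classes then $\sum_{p \leq k}{c_p}=\binom{m}{k}$ for every $k \leq m/2$, whence $c_p=b_p$.
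\end{proof}

\section{Families and finite statement of results}\label{sec.families}

Following \cite{San}, a \emph{family} on $H=\F_2^n$ is a collection $\mathcal{A}=(A_x)_{x \in H}$ of subsets of $H$, called its \emph{fibres}. Its \emph{size} is $\sum_x{|A_x|}$. We say that it is \emph{progression-free} if $A_{x+a+a'}$ is empty whenever $a$ and $a'$ are distinct elements of $A_x$. The next lemma is implicit in \cite{San} and explicit in \cite{EP}.
\begin{lemma}\label{lem.fam}
The largest size of a progression-free family on $\F_2^n$ is $r_3(\Z_4^n)$.
\end{lemma}
\begin{proof}
Each element of $\Z_4^n$ is $x+2a$ for unique $x,a \in \{0,1\}^n$, so families correspond to subsets of $\Z_4^n$ of the same size via $\mathcal{A} \mapsto \{x+2a: a \in A_x\}$. The equation
\begin{equation*}
(x+2a)+(x'+2a')=2(y+2b)
\end{equation*}
holds in $\Z_4^n$ if and only if $x=x'$ and $y=x+a+a'$ in $\F_2^n$. In that case the two terms on the left are different if and only if $a \neq a'$.
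\end{proof}

We say that a family on $H$ is \emph{reducible} if $H$ can be totally ordered in such a way that $x+a+a'$ comes after $x$ whenever $a$ and $a'$ are distinct elements of $A_x$. This is a version for families of the reducible sets of Elsholtz, Proske and Sauermann \cite{EPS}, and the following is a form of their lifting principle. The idea is also familiar from the theory of Sperner capacity; see \cite{CFTZ}.
\begin{proposition}\label{prop.lift}
Suppose that there is a reducible family of size $N$ on $\F_2^m$. Then $r_3(\Z_4^{mk}) \geq N^k/(2^mk)$ for all $k \geq 1$. In particular $\lambda \geq N^{1/m}$.
\end{proposition}
\begin{proof}
Let $\phi(x) \in \{0,\dots,2^m-1\}$ be the position of $x$ in the order. For $x=(x_1,\dots,x_k) \in (\F_2^m)^k$ put
\begin{equation*}
\Phi(x):=\phi(x_1)+\dots+\phi(x_k) \textrm{ and } B_x:=A_{x_1}\times \dots \times A_{x_k}.
\end{equation*}
If $a,a' \in B_x$ then $\phi(x_i+a_i+a_i') \geq \phi(x_i)$ for all $i$, with strict inequality when $a_i \neq a_i'$. Thus $\Phi(x+a+a')>\Phi(x)$ unless $a=a'$. It follows that if we keep the fibres $B_x$ over one level set of $\Phi$, and empty all the others, then we have a progression-free family. Since $\sum_x{|B_x|}=N^k$ and $\Phi$ takes at most $2^mk$ values, one of these families has size at least $N^k/(2^mk)$. Apply Lemma \ref{lem.fam}.
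\end{proof}
Our task is now a finite one, and we shall prove the following.
\begin{theorem}\label{thm.finite}
There is a reducible family on $\F_2^{12}$ of size $562218=3^{12}+30777$.
\end{theorem}
To deduce Theorem \ref{thm.main}, apply Proposition \ref{prop.lift} with $k=\lfloor n/12\rfloor$ and embed $\Z_4^{12k}$ in $\Z_4^n$. This gives $r_3(\Z_4^n)=\Omega(562218^{n/12}/n)$, and $3.014^{12}<82.523^3<562000$.

It remains to give the definition needed for Theorem \ref{thm.linear}. Let $\F$ be the algebraic closure of $\F_2$, and for functions $f,g,P:H \rightarrow \F$ write
\begin{equation*}
\Gamma(f,g,P):=\sum_{u,v \in H}{f(u)g(v)P(u+v)}.
\end{equation*}
A \emph{linear family} on $H$ consists of a finite index set $X$, non-empty finite index sets $A_x$ for $x \in X$, and functions $f_{x,a},g_{x,a},P_x:H \rightarrow \F$ for $x \in X$ and $a \in A_x$, such that
\begin{equation}\label{eqn.linear}
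\Gamma(f_{x,a},g_{x,a'},P_y)=\begin{cases} 1 & \textrm{if } x=y \textrm{ and } a=a',\\ 0 & \textrm{otherwise},\end{cases}
\end{equation}
for all $x,y \in X$ and $a,a' \in A_x$. Its size is $\sum_x{|A_x|}$, and $\ell(n)$ is the largest size of a linear family on $\F_2^n$. A progression-free family gives a linear family of the same size: let $X$ index the non-empty fibres and take $f_{x,a}=1_{\{a\}}$, $g_{x,a}=1_{\{x+a\}}$ and $P_x=1_{\{x\}}$.

\section{Outline of the proof}\label{sec.out}

We think of building a reducible family by removing the points of $\F_2^m$ one at a time. When $x$ is removed we may give it any fibre $A_x$ for which $x+A_x+A_x$ misses the points already gone.

The simplest procedure is to remove the layers from the bottom upwards and let $A_x$ consist of the words supported on the zeros of $x$. This has size $\sum_x{2^{m-|x|}}=3^m$, and is what lies behind Theorem \ref{thm.ep}. No other choice of subspaces can do better, by the proof of Proposition \ref{prop.lift} and the upper bound of Elsholtz and Pach mentioned in the introduction.

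We shall use Hamming balls instead. A ball is a large set whose sumset misses every word of large weight (a feature familiar from the niveau sets of Ruzsa \cite{Ruz}), so it makes a good fibre when the points to be avoided are \emph{far} from $x$. To create this situation we remove layers from both ends of the cube. A point near the bottom then has to avoid the lower layers, which is done by a subspace, and the layers missing from the top, which is done by a ball.

There is an apparent price: the ends interfere with each other and the fibres shrink. The point of the bracketing is that with its help the price is exactly nothing. If subspaces are used throughout then every way of interleaving the two ends gives size precisely $3^m$, so whatever the balls gain over the subspaces is pure profit.

This can already be seen when $m=4$. In the table below the points are listed in order, and $\langle\cdot\rangle$ denotes linear span.
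\begin{equation*}
\begin{array}{c|c|c|l}
x & A_x & |A_x| & x+a+a' \textrm{ for } a \neq a'\\ \hline
0000 & \F_2^4 & 16 & \textrm{non-zero}\\
e_s \ (1 \leq s \leq 4) & \{a:a_s=0\} & 8 \textrm{ each} & \textrm{of weight at least }2\\
1111 & \{0,e_1,e_2,e_3,e_4\} & 5 & \textrm{of weight $2$ or $3$}\\
1110 & \langle 0011,1000\rangle & 4 & 1101,\ 0110,\ 0101\\
1101 & \langle 0110,1000\rangle & 4 & 1011,\ 0101,\ 0011\\
1011 & \langle 1100,0010\rangle & 4 & 0111,\ 1001,\ 0101\\
0111 & \langle 0100\rangle & 2 & 0011\\
0011 & \langle 0110,1001\rangle & 4 & 0101,\ 1010,\ 1100\\
0101 & \langle 1100,0011\rangle & 4 & 1001,\ 0110,\ 1010\\
0110 & \langle 1100\rangle & 2 & 1010\\
1001 & \langle 0011\rangle & 2 & 1010\\
1010 & \langle 0110\rangle & 2 & 1100\\
1100 & \{0\} & 1 &
\end{array}
\end{equation*}
Every word in the last column comes later than the corresponding $x$, so the family is reducible. Its size is $82=3^4+1$, the extra element coming from the ball over $1111$. Proposition \ref{prop.lift} now gives $\lambda \geq 82^{1/4}>3.009$, which already disproves Conjecture \ref{conj.ep}.

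\section{Removing a layer}\label{sec.layer}

The general construction is iterative, and the following lemma is one step of it. The parameters $i$ and $j$ count the layers already removed from the bottom and from the top.
\begin{lemma}\label{lem.layer}
Suppose that $i,j \geq 0$ have $d:=m-i-j \geq 0$. Then there is an order on the layer of weight $i$ in $\F_2^m$, and a set $A_x \subset \F_2^m$ for each $x$ in this layer, with the following properties.
\begin{enumerate}
\item If $a,a' \in A_x$ are distinct then $y:=x+a+a'$ either has $i<|y| \leq m-j$, or has weight $i$ and comes after $x$.
\item If $x$ has $p$ pairs then $|A_x|=2^pK(m-i-p,d)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Order the layer by decreasing value of the integer $\sigma(x):=\sum_{s:x_s=1}{s}$, breaking ties arbitrarily.

Suppose that $x$ has weight $i$ and $p$ pairs. Let $W$ be the span of the vectors $e_s+e_t$ as $(s,t)$ runs over the pairs, and let $Z$ be the set of positions of the unmatched zeros, so that $|W|=2^p$ and $|Z|=m-i-p$. By Lemma \ref{lem.ball} there is a set $D$ of $K(m-i-p,d)$ words supported on $Z$, any two of which differ in at most $d$ places. Put $A_x:=W+D$. Since $W$ and $D$ are supported on disjoint sets we have (2).

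If $a,a' \in A_x$ are distinct then $a+a'=w+z$, where $w \in W$, the word $z$ is supported on $Z$ and has weight at most $d$, and $w$ and $z$ are not both zero. Adding $w$ to $x$ changes some of the pairs from $01$ to $10$, which preserves weight, and adding $z$ changes $|z|$ zeros into ones. Hence
\begin{equation*}
|y|=i+|z| \leq i+d=m-j.
\end{equation*}
If $z \neq 0$ then $|y|>i$. If $z=0$ then $w \neq 0$, and $y$ is obtained from $x$ by moving at least one of its ones to the left. Thus $\sigma(y)<\sigma(x)$ and $y$ comes after $x$.
\end{proof}
Adding the all-ones word turns the cube upside down and commutes with the map $x \mapsto x+a+a'$. The lemma with $i$ and $j$ interchanged therefore also lets us remove the layer of weight $m-j$, the pairs now being those of the complementary word.

\section{Proof of Theorem \ref{thm.finite}}\label{sec.proof}

A \emph{schedule} is a word of length $m+1$ in the letters $\LL$ and $\UU$, read as instructions to remove the lowest or the uppermost remaining layer. A step is \emph{at} $(i,j)$ if it is preceded by $i$ copies of $\LL$ and $j$ copies of $\UU$. For $i,j \geq 0$ with $d=m-i-j \geq 0$ put
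\begin{equation*}
E(i,j):=\sum_{0 \leq p \leq \min\{i,j-2\}}{b_p2^p\big(K(m-i-p,d)-2^d\big)}.
\end{equation*}
The \emph{gain} of a step at $(i,j)$ is $E(i,j)$ if it is an $\LL$, and $E(j,i)$ if it is a $\UU$.
\begin{proposition}\label{prop.schedule}
Suppose that a schedule has total gain $E$. Then there is a reducible family on $\F_2^m$ of size $3^m+E$.
\end{proposition}
\begin{proof}
Order the layers as the schedule prescribes. Use Lemma \ref{lem.layer}, or its inverted form, to order each layer and to choose its fibres. Just before a step at $(i,j)$ the remaining layers are those with weights in $[i,m-j]$, so property (1) of the lemma says that the resulting family is reducible.

By property (2) and Lemma \ref{lem.bracket}, an $\LL$ at $(i,j)$ contributes
\begin{equation}\label{eqn.step}
\sum_{p:\ p \leq i \leq m-p}{b_p2^pK(m-i-p,d)}
\end{equation}
to the size, and a $\UU$ contributes the same with $i$ and $j$ interchanged.

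Let $N_0$ be the total we get if $K(M,d)$ is replaced by $2^{\min\{M,d\}}$ in all these sums. For a term of (\ref{eqn.step}) the new exponent is
\begin{equation*}
\min\{m-i-p,d\}=\min\{m-p,m-j\}-i,
\end{equation*}
which is the number of layers with weight in $[p,m-p]$ that remain after the step. The same description holds for a $\UU$ by symmetry. For fixed $p$, a term occurs exactly when one of these $m-2p+1$ layers is removed, so the exponent takes each of the values $m-2p,\dots,1,0$ once. Hence
\begin{equation*}
N_0=\sum_{0 \leq p \leq m/2}{b_p2^p(2^{m-2p+1}-1)},
\end{equation*}
and in particular $N_0$ does not depend on the schedule. Evaluating it on $\LL\LL\cdots\LL$, where $j$ is always $0$, and using Lemma \ref{lem.bracket} again, we find that
\begin{equation*}
N_0=\sum_{i=0}^m{\sum_{p:\ p \leq i \leq m-p}{b_p2^p2^{m-i-p}}}=\sum_{i=0}^m{\binom{m}{i}2^{m-i}}=3^m.
\end{equation*}

Finally, by Lemma \ref{lem.ball} the replacement does not alter a term of (\ref{eqn.step}) unless $m-i-p \geq d+2$, that is unless $p \leq j-2$. In that case the condition $i \leq m-p$ is automatic and the new exponent is $d$. So (\ref{eqn.step}) exceeds its contribution to $N_0$ by exactly $E(i,j)$, and likewise for a $\UU$.
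\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.finite}]
Take $m=12$, so that $b_p2^p=1,22,216,1232,4400$ for $p=0,1,2,3,4$, and use the schedule
\begin{equation*}
\UU\UU\UU\LL\LL\UU\LL\UU\LL\UU\LL\LL\LL.
\end{equation*}
The gains of the first three steps are empty sums. The last two steps have $d \leq 1$, so their gains are zero too. The other eight are as follows.
\begin{equation*}
\begin{array}{c|c|c|l|r}
\textrm{step} & \textrm{gain} & d & K(\cdot,d)-2^d \textrm{ for } p=0,1,\dots & \textrm{value}\\ \hline
\LL \textrm{ at } (0,3) & E(0,3) & 9 & 612 & 612\\
\LL \textrm{ at } (1,3) & E(1,3) & 8 & 306,\ 130 & 3166\\
\UU \textrm{ at } (2,3) & E(3,2) & 7 & 58 & 58\\
\LL \textrm{ at } (2,4) & E(2,4) & 6 & 112,\ 66,\ 29 & 7828\\
\UU \textrm{ at } (3,4) & E(4,3) & 5 & 26,\ 12 & 290\\
\LL \textrm{ at } (3,5) & E(3,5) & 4 & 30,\ 21,\ 13,\ 6 & 10692\\
\UU \textrm{ at } (4,5) & E(5,4) & 3 & 6,\ 4,\ 2 & 526\\
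\LL \textrm{ at } (4,6) & E(4,6) & 2 & 5,\ 4,\ 3,\ 2,\ 1 & 7605
\end{array}
\end{equation*}
The values sum to $30777$, and Proposition \ref{prop.schedule} completes the proof.
\end{proof}

\section{Induced matchings of disjoint pairs}\label{sec.match}

We turn to Theorem \ref{thm.linear}. In a suitable basis the form $\Gamma$ detects when one set is the disjoint union of two others, and the plan is to find inside this relation many large matchings which do not interact. The proof combines the hashing of Coppersmith and Winograd \cite{CW}, which is also used in \cite{KSS}, with the induced matchings of Ruzsa and Szemer{\'e}di \cite{RS}.

We need Behrend's theorem \cite{Beh} in the following form: for each $N \geq 1$ there is a set $B \subset \Z/N\Z$ of size at least $N\exp(-O(\sqrt{\log 2N}))$ in which $e+e''=2e'$ implies $e=e'=e''$. We call this a \emph{Behrend set}.

Fix $1 \leq k \leq n/3$ and put $R:=\binom{n}{k}$ and $S:=\binom{n}{2k}$, so that $R \leq S$. In this section and the next an \emph{edge} is an ordered pair $(I,J)$ of disjoint $k$-element subsets of $\{1,\dots,n\}$.
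\begin{lemma}\label{lem.match}
There are disjoint sets of edges $\mathcal{M}_c$, indexed by some finite set, such that
\begin{equation*}
\sum_c{|\mathcal{M}_c|^2} \geq RS\exp(-O(\sqrt{n})),
\end{equation*}
and with the following property. If $(I,J_1),(I_2,J) \in \mathcal{M}_c$ and $(I_3,J_3) \in \mathcal{M}_{c'}$ have $I \cup J=I_3 \cup J_3$, then these three edges are equal (and so $c=c'$).
\end{lemma}
\begin{proof}
Let $T$ be the number of edges. There are $T/S$ edges with a given union, and $T/R$ with a given first or second entry. Choose a prime $M$ with $8T/S<M \leq 16T/S$, put $N:=\lceil S/R\rceil$, and let $B \subset \Z/M\Z$ and $B' \subset \Z/N\Z$ be Behrend sets. Note that $\log M$ and $\log N$ are $O(n)$.

Choose $w_1,\dots,w_n,r,r' \in \Z/M\Z$, and functions $\chi,\chi'$ from the $k$-element sets to $\Z/N\Z$, all uniformly and independently at random. Write
\begin{equation*}
w(I):=\sum_{s \in I}{w_s}, \quad \pi(I):=w(I)+r \textrm{ and } \pi'(J):=w(J)+r'.
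\end{equation*}
For an edge $(I,J)$ the sum $\pi(I)+\pi'(J)$ depends only on $I \cup J$. We say that the edge is \emph{alive} if $\pi(I)=\pi'(J) \in B$, and that it has \emph{colour} $c \in \Z/N\Z$ if
\begin{equation*}
\chi(I)=c+e \textrm{ and } \chi'(J)=c+2e \textrm{ for some } e \in B'.
\end{equation*}
An edge has at most one colour. It is \emph{good} if it is alive and has a colour, no other alive edge has the same union, and no other alive edge of the same colour has the same first entry or the same second entry. Let $\mathcal{M}_c$ be the set of good edges of colour $c$.

A given edge $(I,J)$ is alive and has a colour with probability $|B||B'|/(M^2N)$. Condition on this event, which is independent of $w_1,\dots,w_n$ because of the shifts $r$ and $r'$. There are three ways in which the edge can fail to be good.
\begin{enumerate}
\item Another edge $(I',J')$ with the same union is alive. Then $2\pi(I')=2\pi(I)$, so $w(I')=w(I)$. As $I' \neq I$ this has probability $1/M$.
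\item Another edge $(I,J')$ is alive and has the same colour. Then $w(J')=w(J)$ and $\chi'(J')=\chi'(J)$, which has probability $1/(MN)$.
\item Another edge $(I',J)$ is alive and has the same colour. Then $w(I')=w(I)$. Also $\chi(I')=\chi(I)$, since doubling is injective on a Behrend set. This again has probability $1/(MN)$.
\end{enumerate}
The conditional probability of failure is thus at most $T/(SM)+2T/(RMN) \leq 3/8$. We may therefore fix the random choices so that the number of good edges is at least
\begin{equation*}
\frac{T|B||B'|}{2M^2N} \geq S\exp(-O(\sqrt{n})).
\end{equation*}
There are $N \leq 2S/R$ colours, and the required lower bound follows from the Cauchy-Schwarz inequality.

Now take three edges as in the statement. Since $|I \cup J|=2k$, the pair $(I,J)$ is an edge. We have $\pi(I),\pi'(J) \in B$ and
\begin{equation*}
\pi(I)+\pi'(J)=\pi(I_3)+\pi'(J_3)=2\pi(I_3)
\end{equation*}
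with $\pi(I_3) \in B$, so $(I,J)$ is alive. As $(I_3,J_3)$ is good and has the same union, $(I,J)=(I_3,J_3)$. Comparing colours, there are $e_1,e_2,e_3 \in B'$ with
\begin{equation*}
\chi(I)=c+e_1=c'+e_3 \textrm{ and } \chi'(J)=c+2e_2=c'+2e_3.
\end{equation*}
Subtracting gives $e_1+e_3=2e_2$, whence $e_1=e_3$ and $c=c'$. The good edge $(I,J)$ thus has the same colour as the alive edges $(I,J_1)$ and $(I_2,J)$, and so is equal to both.
\end{proof}

\section{Proof of Theorem \ref{thm.linear}}\label{sec.linear}

Each matching from the previous section will be converted, by a Fourier transform, into a copy of a cyclic group of odd order. In such a group the analogue of our problem has very large solutions. Indeed, Beker \cite{Bek} showed that there is a subset of $\{1,\dots,N\}^2$ of size $N^2\exp(-O(\sqrt{\log N}))$ containing no \emph{skew corner}, that is no triple $(x,a),(x,a+d),(x+d,a')$ with $d \neq 0$. Taking $N=\lfloor q/2\rfloor$ and reducing modulo $q$ gives the following, the case $q=1$ being trivial.
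\begin{theorem}[Beker]\label{thm.beker}
Suppose that $q \geq 1$. Then there is a set $Y \subset \Z/q\Z$, and a non-empty set $D_y \subset \Z/q\Z$ for each $y \in Y$, such that $y+a-a' \not\in Y$ whenever $a,a' \in D_y$ are distinct, and $\sum_y{|D_y|} \geq q^2\exp(-O(\sqrt{\log 2q}))$.
\end{theorem}

\begin{proof}[Proof of the lower bound in Theorem \ref{thm.linear}]
We may assume that $n$ is large. The function $h(\theta)+h(2\theta)$ is concave and has negative derivative at $1/3$, so the maximum in (\ref{eqn.kappa}) is attained at some $\theta \in (0,1/3)$. Put $k:=\lfloor \theta n\rfloor$. By Stirling's formula $RS \geq \kappa^nn^{-O(1)}$.

For $I \subset \{1,\dots,n\}$ let $t_I:H \rightarrow \F$ be the indicator function of the span of $\{e_s:s \in I\}$. In characteristic $2$ the (unnormalised) convolution of $t_I$ and $t_J$ is $t_{I \cup J}$ if $I$ and $J$ are disjoint, and $0$ otherwise. The $t_I$ are triangular with respect to inclusion and so form a basis; let $(Q_Z)_Z$ be the dual basis for the form $\sum_u{f(u)P(u)}$. Then
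\begin{equation}\label{eqn.basis}
\Gamma(t_I,t_J,Q_Z)=\begin{cases} 1 & \textrm{if $Z$ is the disjoint union of $I$ and $J$},\\ 0 & \textrm{otherwise}.\end{cases}
\end{equation}

Apply Lemma \ref{lem.match}, and discard any empty $\mathcal{M}_c$. Let $q_c$ be the largest odd integer not exceeding $|\mathcal{M}_c|$, and choose distinct edges $(I_{c,l},J_{c,l}) \in \mathcal{M}_c$ for $l \in \Z/q_c\Z$, with unions $Z_{c,l}$. By the lemma and (\ref{eqn.basis}),
\begin{equation}\label{eqn.diag}
\Gamma(t_{I_{c,l}},t_{J_{c,l'}},Q_{Z_{c',l''}})=\begin{cases} 1 & \textrm{if } c=c' \textrm{ and } l=l'=l'',\\ 0 & \textrm{otherwise}.\end{cases}
\end{equation}
Since $q_c$ is odd there is a primitive $q_c$th root of unity $\zeta_c \in \F$. Let $Y_c$ and $(D_{c,y})_{y \in Y_c}$ be given by Theorem \ref{thm.beker} with $q=q_c$. Our index sets are $X:=\{(c,y):y \in Y_c\}$ and $A_{(c,y)}:=D_{c,y}$, and for $x=(c,y)$ and $a \in A_x$ we put
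\begin{equation*}
f_{x,a}:=\sum_l{\zeta_c^{la}t_{I_{c,l}}}, \quad g_{x,a}:=\sum_l{\zeta_c^{l(y-a)}t_{J_{c,l}}} \textrm{ and } P_x:=\sum_l{\zeta_c^{-ly}Q_{Z_{c,l}}}.
\end{equation*}
By (\ref{eqn.diag}) we have $\Gamma(f_{x,a},g_{x,a'},P_{(c',y')})=0$ if $c' \neq c$, while
\begin{equation*}
\Gamma(f_{x,a},g_{x,a'},P_{(c,y')})=\sum_{l \in \Z/q_c\Z}{\zeta_c^{l(y+a-a'-y')}}.
\end{equation*}
This sum is $q_c=1 \in \F$ if $y+a-a'=y'$, and $0$ otherwise. By the choice of $Y_c$ and $D_{c,y}$ the first case occurs exactly when $a=a'$ and $y=y'$, so (\ref{eqn.linear}) holds.

Finally $|\mathcal{M}_c|/2 \leq q_c \leq 2^n$, so the size of this linear family is at least
\begin{equation*}
\sum_c{q_c^2\exp(-O(\sqrt{n}))} \geq RS\exp(-O(\sqrt{n})) \geq \kappa^n\exp(-O(\sqrt{n})). \qedhere
\end{equation*}
\end{proof}

The upper bound is the argument of Croot, Lev and Pach, which we include to show that it needs nothing beyond (\ref{eqn.linear}).
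\begin{proof}[Proof of the upper bound in Theorem \ref{thm.linear}]
Identify functions $H \rightarrow \F$ with multilinear polynomials. If $P$ has degree at most $d$ then each monomial of $P(u+v)$ has degree at most $d/2$ in $u$ or in $v$, so the matrix $(P(u+v))_{u,v}$ has rank at most $2V(n,d/2)$. On the other hand, if $P=\sum_y{c_yP_y}$ and $c_x \neq 0$, then by (\ref{eqn.linear}) this matrix has rank at least $|A_x|$.

It follows that the $P_x$ are linearly independent, so that $|X| \leq V(n,n)$. It also follows that the span of those $P_x$ with $|A_x|>2V(n,d/2)$ contains no non-zero polynomial of degree at most $d$, so that there are at most $2^n-V(n,d)=V(n,n-d-1)$ of them. Grouping the indices $x$ by the least $d \geq 0$ for which $|A_x| \leq 2V(n,d/2)$, we get
\begin{equation*}
\sum_x{|A_x|} \leq 2\sum_{d=0}^n{V(n,d/2)V(n,n-d)}.
\end{equation*}
Recall that $V(n,r) \leq 2^{nh(r/n)}$ for $r \leq n/2$, and write $\theta:=d/2n$. If $\theta \geq 1/4$ then the summand is at most $2^{n(h(\theta)+h(2\theta))} \leq \kappa^n$. If $\theta<1/4$ then it is at most $2^{n(h(1/4)+h(1/2))} \leq \kappa^n$. The result follows.
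\end{proof}

\section{Concluding remarks}\label{sec.end}

A family on $\F_2^n$ is progression-free precisely when $\{(x,a):a \in A_x\}$ contains no skew corner. Theorem \ref{thm.main} therefore also gives skew corner-free subsets of $\F_2^n \times \F_2^n$ of size $\Omega(3.014^n)$; see Pohoata and Zakharov \cite{PZ} for this problem over finite fields. The theorem also shows that the connection with Moser's problem cannot give the right exponent, since our sets are exponentially larger than the whole of $\{0,1,2\}^n$.

We have no reason to think that $3.014$ is the truth. Every progression-free family is reducible (put the points with non-empty fibres first), so by Proposition \ref{prop.lift} the constant $\lambda$ is the supremum of $N^{1/m}$ over all reducible families of size $N$ on $\F_2^m$. We have looked at only a very special class of these.

The more interesting question is whether the upper bound can be reached. The Fourier transform in \S\ref{sec.linear} replaces basis vectors by long linear combinations of them, and we know of nothing which does this for sets. On that rather slender evidence we make the following guess.
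\begin{conjecture}
We have $\lambda<\kappa$.
\end{conjecture}
By Theorem \ref{thm.linear}, a proof would have to use some property of progression-free sets which linear families do not share.

\end{document}
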